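\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{maindef}{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\wt}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Nonpositively curved duals of geodesic currents}
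\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The intersection numbers of a filling geodesic current on a closed surface agree, up to a factor of $2$, with the lengths of a smooth negatively curved metric. The factor depends neither on the current nor on the genus, and it cannot be lowered below $\pi/2$. It follows that the marked length spectrum of every Riemannian metric on the surface, and of every Hitchin representation of any rank, is within a factor of $2$ of a negatively curved one. For an arbitrary current, we construct an equivariant $1$-Lipschitz map from its dual space to a $\CAT(0)$ space which retains at least half of every translation length. The metrics come from a min-max problem for length and area in nonpositive curvature.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A $\CAT(0)$ space is a geodesic metric space whose triangles are no fatter than Euclidean ones. Let $S$ be a closed orientable surface of genus at least two, and let $\Gamma=\pi_1(S)$. There are two classical actions of $\Gamma$ on such spaces: on the tree dual to a measured lamination, and on the universal cover of a negatively curved metric. In both cases the translation lengths are the intersection numbers $i(\mu,\cdot)$ with a geodesic current $\mu$ \cite{Bon88,Ota90}.

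Many other length functions come from currents \cite{MZ19,MGT26}. Each current has a space of its own, introduced by Burger, Iozzi, Parreau and Pozzetti \cite{BIPP21}.

\begin{maindef}[Dual space]
Fix a hyperbolic structure $X$ on $S$. For $x,y\in\wt X$, let $d_\mu(x,y)$ be the $\mu$-measure of the geodesics crossing $[x,y]$ transversely, where those through an endpoint count one half. The \emph{dual space} $X_\mu$ is the metric quotient of $(\wt X,d_\mu)$.
\end{maindef}

De Rosa and Mart\'inez-Granado \cite{DRMG} showed that $X_\mu$ is always Gromov hyperbolic. Its fine geometry can be far from nonpositively curved: two transverse laminations already produce $\ell^1$ rectangles. They ask which conditions on $\mu$ make the dual convex, and whether $i(\mu,\mu)$ can be seen as a volume \cite[Subsections 3.2 and 5.2]{DRMG}.

Behind the first question is the realization problem for the marked length spectrum: which length functions come from negative curvature? One cannot hope to get all of them, even approximately, since Jyothis and Mart\'inez-Granado showed that $\CAT(0)$ currents are not dense \cite{JMG26}. A filling current is comparable to any given metric, but with a constant that is unbounded as the current varies. We prove that, once the metric is adapted to the current, the constant is universal. We write $\ell_g(c)$ for the least $g$-length in the free homotopy class of $c$.

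\begin{mainthm}[Negative curvature]\label{thm:A}
For every filling geodesic current $\mu$ on $S$ there is a smooth metric $g$ of negative curvature such that
\[
\ell_g(c)\le i(\mu,c)\le 2\,\ell_g(c)\qquad\text{for every closed curve }c.
\]
Moreover, $\frac\pi2\Area(g)\le i(\mu,\mu)\le 2\pi\Area(g)$.
\end{mainthm}

Theorem~\ref{thm:A} is stated as Theorem~\ref{thm:smooth} and Corollary~\ref{cor:area}. It applies, for instance, to the length $\log(\lambda_1/\lambda_n)$ of a Hitchin representation in $\mathrm{PSL}(n,\mathbb R)$, which is given by a filling current \cite{MZ19}. The factor is then independent of $n$ and of the representation. It also has a consequence in which currents do not appear.

\begin{mainthm}[Arbitrary metrics]\label{thm:B}
For every Riemannian metric $h$ on $S$ there is a smooth metric $g$ of negative curvature with $\ell_g\le\ell_h\le2\,\ell_g$. The same holds for the lengths of closed walks in a cellularly embedded graph with positive edge lengths.
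\end{mainthm}

Theorem~\ref{thm:B} appears as Theorem~\ref{thm:metrics}. No bound on curvature, diameter, injectivity radius or genus is assumed.

For the dual spaces themselves we do not need the current to be filling.

\begin{mainthm}[$\CAT(0)$ duals]\label{thm:C}
For every geodesic current $\mu$ there are a complete $\CAT(0)$ space $Y$ with an isometric action of $\Gamma$, and an equivariant $1$-Lipschitz map $X_\mu\to Y$, such that every $\gamma\in\Gamma$ has translation length at least $\frac12\,i(\mu,\gamma)$ on $Y$.
\end{mainthm}

Theorem~\ref{thm:C} is stated as Theorem~\ref{thm:cat0}. The factor $2$ is not far from the truth.

\begin{mainthm}[Lower bound]\label{thm:D}
In even genus $m\ge4$, the factor $2$ in Theorems~\ref{thm:A} and~\ref{thm:B} cannot be replaced by a number smaller than $\frac m2\sin\frac\pi m$. In particular, no factor smaller than $\pi/2$ works in every genus.
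\end{mainthm}

Theorem~\ref{thm:D} appears as Theorem~\ref{thm:lower}. We do not determine the optimal factor.

The upper bounds all come from one construction. Given a filling multi-curve, we maximize its length minus the area of the surface over the nonpositively curved metrics of a conformal class. We then minimize over the conformal class and the position of the curves. The solution is a flat cone metric, and the Lagrange multiplier of the curvature constraint is a nonnegative function with an explicit Hessian. We call such a metric \emph{balanced}. The sign of the multiplier prevents too many curves from crossing a geodesic at a small angle, and this gives the comparison of lengths.

\subsection{Outline}
In Section~\ref{sec:background} we collect facts on currents and on conformal metrics. In Section~\ref{sec:balanced} we define balanced metrics and give examples. In Section~\ref{sec:existence} we prove that they exist, and in Section~\ref{sec:comparison} we compare their lengths with intersection numbers. In Section~\ref{sec:general} we deduce Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C}. In Section~\ref{sec:lower} we prove the lower bound. In Section~\ref{sec:relation} we discuss related work.

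\section{Background}\label{sec:background}

In this section we recall the results we need. The main notation is listed in Table~\ref{tab}.

\begin{table}[h]
\begin{tabular}{@{}ll@{}}
\toprule
Notation & Meaning\\
\midrule
$\mu=\sum w_ic_i$ & weighted multi-curve\\
$\K(h)$ & conformal factors of nonpositive curvature\\
$\kappa_\rho$ & minus the curvature measure of $\rho^2h$\\
$\sigma$ & weighted $h$-length measure of the curves\\
$\phi$, $Z$ & stress function and its zero set\\
\bottomrule\addlinespace
\end{tabular}
\caption{Notation.}\label{tab}
\end{table}

\subsection{Geodesic currents}
We use the following results of Bonahon \cite{Bon86,Bon88}. The intersection form is bilinear and continuous, and weighted multi-curves are dense. A current $\mu$ is \emph{filling} if $i(\mu,\nu)>0$ for all $\nu\ne0$. This is an open condition, and it makes the sets $\{\nu: i(\mu,\nu)\le C\}$ compact. Consequently, the hyperbolic length of a filling multi-curve is a proper function on Teichm\"uller space.

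A smooth negatively curved metric $g$ has a Liouville current $L_g$, with $i(L_g,c)=\ell_g(c)$ and $i(L_g,L_g)=\frac\pi2\Area(g)$ \cite{Ota90}.

\begin{lemma}\label{lem:ratio}
If $\mu_n\to\mu$ and $\mu$ is filling, then $i(\mu_n,c)/i(\mu,c)\to1$ uniformly over essential closed curves $c$.
\end{lemma}
\begin{proof}
The functions $i(\mu_n,\cdot)$ converge uniformly on the compact set $\{\nu:i(\mu,\nu)=1\}$.
\end{proof}

\subsection{Conformal metrics of nonpositive curvature}
Let $h$ be a smooth metric on $S$. We treat the Laplacian $\Delta u$ as a measure, so that it depends only on the conformal class. Let $\K(h)$ be the set of functions $\rho\not\equiv0$ such that $\rho^2h=e^{2U}|dz|^2$, with $U$ subharmonic, in every holomorphic chart. The measure $\kappa_\rho=\Delta U$ is positive and has total mass $2\pi|\chi(S)|$. The metric is smooth and flat away from the support of $\kappa_\rho$. If the support is finite, it is a flat cone metric with angles $2\pi+\kappa_\rho(\{z\})$ \cite{Tro86}.

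We need three standard facts from potential theory; see \cite[Chapter~3]{Hor94}.

\begin{enumerate}
\item[(P1)] The set $\K(h)$ is a convex cone, and $\sup\rho\le C_h\|\rho\|_{L^2}$ on it.
\item[(P2)] Let $h_n\to h$ smoothly. Let $u_n$ be the Green potentials, of mean zero, of measures $\nu_n\ge-C\,dA_{h_n}$ of total mass zero. A subsequence of $\nu_n$ converges weakly to some $\nu$, with potential $u$. Along it, $u_n\to u$ in $L^1$, and $\limsup u_n(x_n)\le u(x)$ whenever $x_n\to x$.
\item[(P3)] Every $\rho\in\K(h)$ is a decreasing limit of smooth positive functions $\rho_n$ with $\rho_n^2h$ negatively curved. If $h$ is hyperbolic and $\rho=e^u$, one takes $\exp(e^{t\Delta}u+t)$ with $t\downarrow0$.
\end{enumerate}

By (P2), a uniformly bounded sequence $\rho_n\in\K(h_n)$ has a subsequence converging in $L^2$ to some $\rho\in\K(h)\cup\{0\}$. If moreover $\sigma_n\to\sigma$ are positive measures, then
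\begin{equation}\label{eq:usc}
\text{every weak limit of }\rho_n\sigma_n\text{ is at most }\rho\,\sigma .
\end{equation}
Indeed, $\rho$ is upper semicontinuous, and any continuous function larger than $\rho$ is eventually larger than $\rho_n$.

The next lemma says that such a metric has a well-defined size at each scale.

\begin{lemma}\label{lem:scale}
Let $U$ be subharmonic near the closed unit disc, and let $\kappa=\Delta U$. There is a constant $C$ with the following property. For $|a|\le\frac14$ and $0<r\le\frac1{16}$ there is a number $M\in(0,C]$ such that:
\begin{enumerate}
\item $e^U\le CM$ on $D(a,4r)$;
\item every curve in $\overline{D}(a,r)$ from $a$ to the boundary has $e^U$-length at least $rM/C$;
\item if $|z-a|=r$ and $\kappa(D(z,r))=0$, then $e^{U(z)}\ge M/C$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $D(0,\frac12)$, the function $U$ differs by a bounded function from $\frac1{2\pi}\int\log|z-\zeta|\,d\kappa(\zeta)$, where we integrate over the unit disc. Put
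\[
\log M=\frac1{2\pi}\int\log\bigl(r+|\zeta-a|\bigr)\,d\kappa(\zeta).
\]
For (1), note that $|z-\zeta|\le4(r+|\zeta-a|)$. For (3), note that $r+|\zeta-a|\le3|z-\zeta|$ whenever $|z-\zeta|\ge r$.

For (2), the length is at least $\int_0^r\min_{|z-a|=s}e^{U(z)}\,ds$. If $|z-a|=s$ and $|\zeta-a|=b$, then $|z-\zeta|\ge|s-b|$. The mean of $\log\frac{|s-b|}{r+b}$ over $s\in(0,r)$ is bounded below independently of $r$ and $b$. Jensen's inequality finishes the proof.
\end{proof}

\section{Balanced metrics}\label{sec:balanced}

In this section we define balanced metrics and record their first properties. Until the end of Section~\ref{sec:comparison}, $\mu=\sum w_ic_i$ is a filling weighted multi-curve. We take the $c_i$ to be primitive and pairwise distinct as unoriented homotopy classes.

\begin{definition}[Balanced metric]\label{def:balanced}
Let $g$ be a flat cone metric on $S$ with all angles at least $2\pi$. It is \emph{balanced} for $\mu$ if there are a finite set $Z$ containing the cone points, geodesic representatives of the $c_i$ disjoint from $Z$, and a continuous \emph{stress function} $\phi\colon S\to[0,\infty)$, such that:
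\begin{enumerate}
\item $\phi$ vanishes exactly on $Z$, and equals $\frac12d(z,\cdot)^2$ near each $z\in Z$;
\item in small flat charts disjoint from $Z$,
\[
\phi(x)=\frac12|x|^2-\frac12\sum_\gamma w_\gamma\, d(x,\gamma)+(\text{an affine function}),
\]
where $\gamma$ runs over the strands of the curves through the chart and $w_\gamma$ is the weight of $\gamma$.
\end{enumerate}
\end{definition}

The universal cover $\wt S$ of a balanced metric is $\CAT(0)$. We call the lifts of the curves \emph{lines}. Suppose that a unit speed geodesic crosses lines of weights $w_j$ transversely, at times $t_j$ and at angles $\alpha_j\in(0,\frac\pi2]$. The definition gives, along that geodesic,
\begin{equation}\label{eq:second}
\phi''=1-\sum_jw_j\sin\alpha_j\,\delta_{t_j}.
\end{equation}

\begin{lemma}\label{lem:lip}
The function $r=\sqrt{2\phi}$ is $1$-Lipschitz. In particular, the open ball of radius $r(p)$ about any $p\in\wt S$ misses the lifts of $Z$ and is a Euclidean disc.
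\end{lemma}
\begin{proof}
Geodesics of $\wt S$ extend indefinitely. Where $\phi'$ exists, \eqref{eq:second} gives $0\le\phi+s\phi'+\frac12s^2$ for every real $s$. Hence $|\phi'|\le\sqrt{2\phi}$.
\end{proof}

\begin{example}[Two simple multi-curves]
Let $\mu$ be a filling sum of two simple multi-curves. Put a rectangle at each crossing, with side lengths the two weights, and glue the rectangles along the curves. Let $Z$ be the set of corners, and let the curves run along the midlines. The metric is balanced, with $\phi=\frac12d(\cdot,Z)^2$. Its universal cover is the Guirardel core discussed in \cite[Subsection 5.2]{DRMG}, with the Euclidean metric in place of the $\ell^1$ metric.
\end{example}

\begin{example}[Regular polygons]\label{ex:polygon}
For $n\ge4$, glue the opposite sides of a regular $2n$-gon with sides of length $1$. The $n$ segments joining midpoints of opposite sides close up, and we give each of them weight $1$. Taking $Z$ to be the vertices, the metric is again balanced with $\phi=\frac12d(\cdot,Z)^2$. A long diagonal crosses all $n$ curves and has length $1/\sin\frac{\pi}{2n}$. The ratio of these two numbers tends to $\pi/2$.
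\end{example}

\section{Existence}\label{sec:existence}

In this section we prove the following result.

\begin{theorem}\label{thm:exist}
Every filling weighted multi-curve has a balanced metric.
\end{theorem}

A \emph{configuration} $(h,\cc)$ consists of a smooth metric $h$ and a Lipschitz representative of each $c_i$. Let $\sigma$ be the sum of their $h$-length measures, weighted by the $w_i$. For $\rho\in\K(h)$, put
\[
J(h,\cc,\rho)=\int\rho\,d\sigma-\int\rho^2\,dA_h,\qquad E(h,\cc)=\sup_{\rho\in\K(h)}J(h,\cc,\rho).
\]
Thus $J$ is weighted length minus area for the metric $\rho^2h$, and $E$ depends on $h$ only through its conformal class.

\subsection{The maximum}

\begin{lemma}\label{lem:max}
For every configuration, the supremum is attained at a unique $\rho$. There is a lower semicontinuous function $\phi\colon S\to[0,\infty]$ with $\min\phi=0$ and
\begin{equation}\label{eq:trace}
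\Delta\phi=2\rho^2\,dA_h-\rho\,\sigma .
\end{equation}
The closed set $Z=\{\phi=0\}$ contains the support of $\kappa_\rho$ and is disjoint from the curves.
\end{lemma}
\begin{proof}
A small multiple of the hyperbolic metric gives $J>0$. By (P1), a maximizing sequence is bounded, and by \eqref{eq:usc} a limit of it is a maximizer. The maximizer is unique because $J$ is strictly concave on the convex set $\K(h)$.

Varying $\rho$ by a constant factor gives $\int\rho\,d\sigma=2\int\rho^2dA_h$. So the right side of \eqref{eq:trace} has total mass zero. Let $\phi$ be its Green potential, shifted to have minimum $0$.

Choose $x_0\in Z$. Let $\rho_1\in\K(h)$ have $\kappa_{\rho_1}=2\pi|\chi(S)|\,\delta_{x_0}$, and put $v=\log\rho_1-\log\rho$. For $t\in[0,1]$ we have $\rho^{1-t}\rho_1^t=\rho e^{tv}\in\K(h)$. The function $\rho v$ is $\sigma$-integrable, since $\rho\log\rho$ is bounded and $\phi(x_0)$ is finite. We use $e^{tv}\ge1+tv$ in the length term and differentiate the area term at $t=0$. Maximality, followed by the symmetry of the Green function, gives
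\[
0\ \ge\ \int v\rho\,d\sigma-2\int v\rho^2dA_h=-\int v\,\Delta\phi=-\int\phi\,\Delta v=\int\phi\,d\kappa_\rho .
\]
Hence $\kappa_\rho$ vanishes on the open set $\{\phi>0\}$.

Now take a chart centered at a point of $Z$, and let $M$ be given by Lemma~\ref{lem:scale} for $a=0$ and a small $r$. Since $\phi\ge0$ and $\phi(0)=0$, Jensen's formula gives
\[
\int_{D(0,2r)}\log\frac{2r}{|z|}\;\rho\,d\sigma\le2\int_{D(0,2r)}\log\frac{2r}{|z|}\;\rho^2dA_h\le C'r^2M^2 .
\]
If a curve passed through $0$, the left side would be at least a positive constant times $rM$. As $M$ is bounded, this fails for small $r$.
\end{proof}

\subsection{The minimum}

\begin{lemma}\label{lem:min}
The function $E$ attains its minimum over all configurations.
\end{lemma}
\begin{proof}
Take a minimizing sequence $(h_n,\cc_n)$ with $h_n$ hyperbolic. Testing with constant $\rho$ shows that the $h_n$-lengths of the curves are bounded. Since $\mu$ is filling, the $h_n$ stay in a compact part of Teichm\"uller space. After isotopies, and along a subsequence, $h_n\to h$ smoothly and the curves converge uniformly to Lipschitz curves $\cc$.

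If $\rho$ is smooth and $\rho^2h$ is negatively curved, then $\rho\in\K(h_n)$ for large $n$. Length is lower semicontinuous, so $J(h,\cc,\rho)\le\liminf E(h_n,\cc_n)$. By (P3) and monotone convergence, the supremum of the left side over such $\rho$ is $E(h,\cc)$.
\end{proof}

Fix a minimizing configuration $(h,\cc)$, with $\rho$, $\phi$ and $Z$ as in Lemma~\ref{lem:max}. The metric $g=\rho^2h$ is smooth and flat on $\Omega=S\setminus Z$, and $\Omega$ contains the curves. Let $\lambda=\rho\,\sigma$ be their weighted $g$-length measure. Let $\tau$ and $n$ be their unit tangent and unit normal for $g$.

\begin{lemma}\label{lem:stress}
The curves are geodesics of $g$, and in $\Omega$ we have, as distributions,
\begin{equation}\label{eq:hessian}
\nabla^2\phi=g-(n\otimes n)\,\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Let $k$ be a smooth symmetric $2$-tensor with compact support in $\Omega$, and put $h_t=h+t\rho^{-2}k$. Let $\cc_t$ be obtained by replacing one curve $c(s)$, parametrized by $g$-arclength, with $c(s)+t\xi(s)$. Here $\xi$ is smooth and supported in a short interval that $c$ maps into a flat chart. Let $\rho_t$, $\sigma_t$ and $\phi_t$ be the objects attached to $(h_t,\cc_t)$.

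\emph{Step 1: $\rho_t\to\rho$ in $L^2$, and smoothly on compact subsets of $\Omega$.}
The $\rho_t$ are uniformly bounded by (P1), and $E(h_t,\cc_t)\ge E(h,\cc)$. By \eqref{eq:usc}, every limit of the $\rho_t$ maximizes $J(h,\cc,\cdot)$, and so equals $\rho$. The same inequalities force $\int\rho_t\,d\sigma_t\to\int\rho\,d\sigma$. Using \eqref{eq:usc} again, $\rho_t\sigma_t\to\rho\,\sigma$. Thus $\Delta\phi_t\to\Delta\phi$ weakly.

Let $m_t$ and $m$ be the means of $\phi_t$ and $\phi$, and apply (P2) to $m_t-\phi_t$. Since $\phi_t\ge0$ and $\phi$ has essential infimum $0$, convergence in $L^1$ gives $\liminf m_t\ge m$. The pointwise statement in (P2) then gives $\liminf\phi_t(x_t)\ge\phi(x)$ whenever $x_t\to x$. So $\phi_t$ is positive on any given compact subset of $\Omega$ when $t$ is small. By Lemma~\ref{lem:max}, $\rho_t^2h_t$ is flat there, and elliptic regularity gives the smooth convergence.

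\emph{Step 2: the first variation.}
At a flat metric, the derivative of minus the curvature measure in the direction $k$ is
\[
\dot\kappa=\tfrac12\bigl(\Delta_g\tr_gk-\Div\Div k\bigr)\,dA_g .
\]
Near the support of $k$, the metric $\rho_t^2h$ differs from the flat metric $\rho_t^2h_t$ by $-t(\rho_t/\rho)^2k$. Elsewhere the two metrics agree. Hence minus the curvature measure of $\rho_t^2h$ equals $\kappa_{\rho_t}+\beta_t$, where $\beta_t=-t\dot\kappa+o(t)$ is smooth. It has integral zero by Gauss--Bonnet.

Solve $\Delta v_t=-\beta_t$ for the metric $h$, with mean zero. Then $v_t=tv+o(t)$ uniformly, where $\Delta v=\dot\kappa$, and $e^{v_t}\rho_t\in\K(h)$. Therefore
\[
J(h,\cc,e^{v_t}\rho_t)\le E(h,\cc)\le E(h_t,\cc_t)=J(h_t,\cc_t,\rho_t).
\]
By Step~1 and \eqref{eq:trace}, the two ends of this chain are
\begin{align*}
J(h,\cc,e^{v_t}\rho_t)&=J(h,\cc,\rho_t)-t\int\phi\,\dot\kappa+o(t),\\
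J(h_t,\cc_t,\rho_t)&=J(h,\cc,\rho_t)+t\,\frac{d}{dt}\Big|_{0}\bigl(\Length_{g+tk}(\cc_t)-\Area(g+tk)\bigr)+o(t),
\end{align*}
where the length is weighted. Both signs of $t$ are allowed, so
\[
\frac{d}{dt}\Big|_{0}\bigl(\Length_{g+tk}(\cc_t)-\Area(g+tk)\bigr)+\int\phi\,\dot\kappa=0 .
\]

For $k=0$ this reads $\int\langle\dot c,\dot\xi\rangle\,ds=0$, so the curves are straight. For $\xi=0$ it reads
\[
(\tau\otimes\tau)\,\lambda-g+(\Delta_g\phi)\,g-\nabla^2\phi=0 .
\]
Substituting $\Delta_g\phi=2-\lambda$ from \eqref{eq:trace} gives \eqref{eq:hessian}.
\end{proof}

\subsection{The cone points}

\begin{lemma}\label{lem:finite}
The set $Z$ is finite, and $\phi=\frac12d_g(z,\cdot)^2$ near each $z\in Z$.
\end{lemma}
\begin{proof}
Work in a holomorphic chart around a point of $Z$, small enough to miss the curves, and write $g=e^{2U}|dz|^2$. In this chart $\Delta\phi=2e^{2U}$. On $\Omega$, the $g$-gradient $W=e^{-2U}\nabla\phi$ has covariant derivative equal to the identity, by \eqref{eq:hessian}. So $W$ is a holomorphic vector field there, and it is not identically zero. The chart does meet $\Omega$, since $\Delta\phi\neq0$.

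Let $z\in\Omega$ be near the center, let $a\in Z$ be a closest point to $z$ in the chart, and put $r=|z-a|$. Let $M$ be given by Lemma~\ref{lem:scale}. On $D(a,4r)$ we have $\phi\ge0$ and $|\Delta\phi|\le C'M^2$, while $\phi(a)=0$. Harnack's inequality gives $\phi\le C'r^2M^2$ on $D(a,2r)$, and the interior gradient estimate gives $|\nabla\phi(z)|\le C'rM^2$. By Lemma~\ref{lem:scale}(3), it follows that
\[
|W(z)|\le C''r,\qquad |W(z)|_g\le C''rM .
\]
Thus $W$, extended by zero on $Z$, is continuous and is holomorphic away from its zero set. By Rad\'o's theorem it is holomorphic. Its zeros are then isolated, so $Z$ is finite.

Hence $g$ is a flat cone metric. Along a geodesic leaving a point of $Z$ we have $\phi(0)=\phi'(0)=0$ and $\phi''=1$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemmas~\ref{lem:max} and~\ref{lem:finite}, $g$ is a flat cone metric with angles at least $2\pi$, and Definition~\ref{def:balanced}(1) holds. The Hessian of $\frac12d(\cdot,\gamma)$ is $n\otimes n$ times the length measure of $\gamma$. So Definition~\ref{def:balanced}(2) is a restatement of Lemma~\ref{lem:stress}.
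\end{proof}

\section{Comparison of lengths}\label{sec:comparison}

In this section we show that a balanced metric sees a definite proportion of every intersection number.

\begin{theorem}\label{thm:compare}
If $g$ is balanced for $\mu$, then for every closed curve $c$,
\[
\ell_g(c)\le i(\mu,c)\le1.995\,\ell_g(c).
\]
\end{theorem}

We begin with a calculus lemma. Let
\[
B(x)=\int_0^x\frac{x-q}{1+q}\,dq=(1+x)\log(1+x)-x .
\]

\begin{lemma}\label{lem:calculus}
For $x\ge0$ we have $\sqrt{1+x^2}\le1.095+0.9\,B(x)$.
\end{lemma}
\begin{proof}
Let $F$ be the right side minus the left side. Then $F'(x)=0.9\log(1+x)-x/\sqrt{1+x^2}$, and $F''$ has the sign of $0.9(1+x^2)^{3/2}-(1+x)$. This last function is convex, negative at $0$ and positive at $1$. As $F'(0)=0$, the function $F$ first decreases and then increases, and it is convex on $[1,\infty)$. We compute
\[
F(1.5)>0.003,\qquad-0.008<F'(1.5)<0<F'(1.6).
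\]
The minimum is therefore attained in $[1.5,1.6]$, and exceeds $0.003-0.0008>0$.
\end{proof}

Fix a geodesic segment $e\colon[0,L]\to\wt S$ that meets the lifts of $Z$ exactly at its endpoints. It is not contained in a line, since lines avoid $Z$. Let $w_j$, $t_j$ and $\alpha_j$ describe its crossings with the lines, as in \eqref{eq:second}. Since $\phi'$ vanishes at both endpoints,
\begin{equation}\label{eq:crofton}
\sum_jw_j\sin\alpha_j=L .
\end{equation}
This identity gives no control on crossings at a small angle. We control them by testing the inequality $\phi\ge0$ on the two sides of $e$.

\begin{proposition}\label{prop:grazing}
We have $\sum_jw_j\sin\alpha_j\,B(\cot\alpha_j)\le L$.
\end{proposition}
\begin{proof}
Write $r(t)=\sqrt{2\phi(e(t))}$. By Lemma~\ref{lem:lip}, the normal exponential map of $e$ is a local isometry from the planar region
\[
R=\{(t,y):0<t<L,\ |y|<r(t)\}
\]
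into the complement of the lifts of $Z$. We pull back $\phi$ and the lines to $R$, and we ignore the crossings with $\alpha_j=\pi/2$.

Let $I_j$ be the component containing $t_j$ of the set $\{t:|t-t_j|\tan\alpha_j<r(t)\}$. For $t\in I_j$, the $j$-th line crosses the vertical segment over $t$ inside $R$. It does so at distance $|t-t_j|\tan\alpha_j$ from the axis and at angle $\frac\pi2-\alpha_j$. Integrate \eqref{eq:second} twice along this vertical segment. Any other lines only contribute negative terms, so
\[
\phi(t,r)+\phi(t,-r)-2\phi(t,0)\le r^2-\sum_{j:\,t\in I_j}w_j\cos\alpha_j\bigl(r-|t-t_j|\tan\alpha_j\bigr),
\]
where $r=r(t)$. Now $\phi(t,\pm r)\ge0$ and $2\phi(t,0)=r^2$. With $q_j(t)=|t-t_j|/r(t)$, we obtain
\begin{equation}\label{eq:pointwise}
\sum_{j:\,t\in I_j}w_j\sin\alpha_j\;\frac{\cot\alpha_j-q_j(t)}{r(t)}\le2 .
\end{equation}

Since $r$ vanishes at $0$ and $L$, the function $q_j$ goes from $0$ to $\cot\alpha_j$ on each of the two halves of $I_j$. Since $r$ is $1$-Lipschitz, $|q_j'|\le(1+q_j)/r$. Therefore
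\[
\int_{I_j}\frac{\cot\alpha_j-q_j}{r}\,dt\ \ge\ \int_{I_j}\frac{\cot\alpha_j-q_j}{1+q_j}\,|q_j'|\,dt\ \ge\ 2B(\cot\alpha_j).
\]
Integrating \eqref{eq:pointwise} over $(0,L)$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Apply Lemma~\ref{lem:calculus} with $x=\cot\alpha_j$, for which $\sqrt{1+x^2}=1/\sin\alpha_j$. With \eqref{eq:crofton} and Proposition~\ref{prop:grazing}, this gives
\begin{equation}\label{eq:segment}
L\le\sum_jw_j\le1.095\,L+0.9\,L .
\end{equation}

An essential closed curve $c$ has a geodesic representative that meets $Z$. Indeed, a representative that avoids $Z$ lies in a flat cylinder and can be pushed across it. This must eventually meet $Z$, because $\wt S$ contains no flat half-plane. Such a representative is a concatenation of segments of the kind considered above.

Two geodesics of $\wt S$ that cross transversely at a flat point meet only once and diverge, so their endpoints link. Hence $i(\mu,c)$ is the total weight of the crossings along this representative. Summing \eqref{eq:segment} over the segments finishes the proof.
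\end{proof}

\section{General currents and metrics}\label{sec:general}

In this section we pass from multi-curves to the main theorems.

\subsection{Smooth metrics}

\begin{theorem}\label{thm:smooth}
Let $\mu$ be a filling current and let $C>1.995$. There is a smooth negatively curved metric $g$ with $\ell_g\le i(\mu,\cdot)\le C\,\ell_g$.
\end{theorem}
\begin{proof}
Fix $\epsilon>0$. By Lemma~\ref{lem:ratio}, there is a filling weighted multi-curve $\mu'$ whose intersection numbers are within a factor $1+\epsilon$ of those of $\mu$. Let $g'$ be balanced for $\mu'$. By (P3), there are smooth negatively curved metrics $g_n$ decreasing to $g'$. By monotone convergence, $\ell_{g_n}(c)$ decreases to $\ell_{g'}(c)$ for each $c$.

The currents $L_{g_n}$ have bounded intersection with $\mu'$, so a subsequence converges to a current $L$, and $i(L,\cdot)=\ell_{g'}$. This current is filling, by Theorem~\ref{thm:compare}. By Lemma~\ref{lem:ratio}, we have $\ell_{g'}\le\ell_{g_n}\le(1+\epsilon)\ell_{g'}$ for some $n$. A rescaling of $g_n$ then satisfies the conclusion with the constant $1.995(1+\epsilon)^3$.
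\end{proof}

\begin{corollary}\label{cor:area}
If $g$ is given by Theorem~\ref{thm:smooth} with $C=2$, then
\[
\tfrac\pi2\Area(g)\le i(\mu,\mu)\le2\pi\Area(g).
\]
\end{corollary}
\begin{proof}
By density and continuity, $i(L_g,\nu)\le i(\mu,\nu)\le2\,i(L_g,\nu)$ for every current $\nu$. Taking $\nu=L_g$ and $\nu=\mu$, we get $i(L_g,L_g)\le i(\mu,\mu)\le4\,i(L_g,L_g)$.
\end{proof}

For arbitrary metrics we use a theorem of Schrijver \cite{Sch91}. Let $G$ be a graph embedded in $S$, with all degrees even. His theorem decomposes its edges into closed curves $c_1,\dots,c_p$ with the following property. For every closed curve $c$, the least number of crossings of $G$ with a curve that is homotopic to $c$ and avoids the vertices is $\sum_ii(c_i,c)$.

\begin{theorem}\label{thm:metrics}
Let $\ell$ be the marked length spectrum of a Riemannian metric on $S$, or of a cellularly embedded graph with positive edge lengths. There is a smooth negatively curved metric $g$ with $\ell_g\le\ell\le2\,\ell_g$.
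\end{theorem}
\begin{proof}
In the Riemannian case, take a $\delta$-net and join its points at distance at most $\sqrt\delta$ by shortest segments. For small $\delta$, the union is a cellularly embedded graph, and its length spectrum is within a factor $1+O(\sqrt\delta)$ of $\ell$. So in both cases it suffices, up to a factor arbitrarily close to $1$, to treat a graph with rational edge lengths.

Rescale so that the lengths are even integers. Replace each edge of the dual graph by as many parallel copies as the length of the edge it crosses. All degrees are now even, and the least number of crossings with $c$ is the length of the shortest closed walk homotopic to $c$. By Schrijver's theorem, this length is $i(\mu,c)$ for a multi-curve $\mu$. It is comparable to hyperbolic length, so $\mu$ is filling. Apply Theorem~\ref{thm:smooth} with $C<2$.
\end{proof}

\subsection{The map from the dual space}

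\begin{proposition}\label{prop:map}
If $g$ is balanced for a multi-curve $\mu$, there is an equivariant $1$-Lipschitz map $X_\mu\to(\wt S,g)$.
\end{proposition}
\begin{proof}
Each line $\gamma$ bounds two closed convex half-planes $H^0_\gamma$ and $H^1_\gamma$. Through their arcs at infinity, these correspond to the two sides of the hyperbolic geodesic with the same endpoints as $\gamma$. For $x\in\wt X$, let $s_\gamma(x)$ be $0$ or $1$ according to the side containing $x$, and $\frac12$ if $x$ lies on that geodesic. Then
\[
d_\mu(x,y)=\sum_\gamma w_\gamma\,|s_\gamma(x)-s_\gamma(y)| .
\]
Define a function on $\wt S$ by
\[
\Phi_x=\phi+\sum_\gamma w_\gamma\Bigl(\bigl(1-s_\gamma(x)\bigr)\,d(\cdot,H^0_\gamma)+s_\gamma(x)\,d(\cdot,H^1_\gamma)\Bigr).
\]
The sum is locally finite, because each line stays at a uniformly bounded distance from the corresponding hyperbolic geodesic.

Each summand is convex. Along a geodesic that crosses $\gamma$ at angle $\alpha$, its derivative jumps by $w_\gamma\sin\alpha$. These jumps cancel those in \eqref{eq:second}, so $\Phi_x''\ge1$ along unit speed geodesics. Hence $\Phi_x$ has a unique minimum point $f(x)$, and $f$ is equivariant.

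The signed distance to a line is $1$-Lipschitz, so $\Phi_x-\Phi_y$ is $d_\mu(x,y)$-Lipschitz. Let $D=d(f(x),f(y))$. Adding the inequalities
\[
\Phi_x(f(y))\ge\Phi_x(f(x))+\tfrac12D^2,\qquad\Phi_y(f(x))\ge\Phi_y(f(y))+\tfrac12D^2,
\]
we find $D^2\le d_\mu(x,y)\,D$.
\end{proof}

\begin{theorem}\label{thm:cat0}
For every current $\mu$ there are a complete $\CAT(0)$ space $Y$ with an isometric action of $\Gamma$, and an equivariant $1$-Lipschitz map $X_\mu\to Y$, such that $d(y,\gamma y)\ge\frac12\,i(\mu,\gamma)$ for all $y\in Y$ and $\gamma\in\Gamma$.
\end{theorem}
\begin{proof}
The atoms of $\mu$ are lifts of closed geodesics, and a current without atoms gives measure zero to the geodesics through any given point \cite[Sections 2 and 4]{DRMG}. Let $\mu_n$ be the sum of three weighted multi-curves: a finite truncation of the atomic part of $\mu$, an approximation of its non-atomic part, and $\frac1n$ times a fixed filling curve. We can arrange that $\mu_n\to\mu$, and then also $d_{\mu_n}\to d_\mu$ pointwise on $\wt X\times\wt X$.

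Let $g_n$ be balanced for $\mu_n$, and let $f_n\colon\wt X\to(\wt S,g_n)$ be given by Proposition~\ref{prop:map}. Fix $o\in\wt X$, and let $Y$ be an ultralimit of the spaces $(\wt S,g_n)$ based at $f_n(o)$. It is complete and $\CAT(0)$ \cite[Corollary II.3.10]{BH99}. The distance from $f_n(o)$ to $f_n(x)$ is bounded for each $x$. So the actions and the maps $f_n$ pass to the limit, and the limit map is $1$-Lipschitz for $d_\mu$. Finally, by Theorem~\ref{thm:compare}, $\gamma$ moves every point of $(\wt S,g_n)$ by at least $\frac12i(\mu_n,\gamma)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we turn Example~\ref{ex:polygon} into an obstruction that applies to all negatively curved metrics. The idea is to mark the vertices of a polygon with small handles.

\begin{theorem}\label{thm:lower}
Let $S$ have even genus $m\ge4$, and let $C<\frac m2\sin\frac\pi m$. There is a Riemannian metric $h$ on $S$ for which no negatively curved metric $g$ satisfies $\ell_g\le\ell_h\le C\,\ell_g$.
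\end{theorem}

The proof of Theorem~\ref{thm:metrics} approximates $\ell_h$ by filling multi-curves, so the same bound holds for currents.

\begin{proof}
Let $q_1,\dots,q_m$ be equally spaced points on the equator of the unit sphere. Define $h=h_\epsilon$ by attaching a handle $T_j$ of size $O(\epsilon)$ at each $q_j$. Let $a_j,b_j$ be standard generators of $H_j=\pi_1(T_j)$, joined to the north pole along meridians. Then $\ell_h(a_j)$ and $\ell_h(b_j)$ are $O(\epsilon)$. For $j\ne k$,
\begin{equation}\label{eq:sphere}
\ell_h(a_ja_k)=2\,d_{S^2}(q_j,q_k)+O(\epsilon).
\end{equation}
The upper bound follows by running along the equator. The lower bound holds because every representative of $a_ja_k$ meets both handles.

Suppose that $g$ is negatively curved and $\ell_g\le\ell_h\le C\ell_g$. The constants below do not depend on $g$ or $\epsilon$. In $(\wt S,g)$, the axes $A_j$ and $B_j$ of $a_j$ and $b_j$ cross at a point $p_j$. Both generators move $p_j$ by $O(\epsilon)$, and so does any fixed element of $H_j$. We claim that
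\begin{equation}\label{eq:pinned}
\ell_g(a_ja_k)=2\,d(p_j,p_k)+O(\epsilon).
\end{equation}

Let $\Lambda$ be the axis of $a_ja_k$. The loop $a_ja_k$ crosses a simple closed curve in $T_j$ homotopic to $b_j$ exactly once. Hence $\Lambda$ crosses $\eta B_j$ for some $\eta\in H_j$. As $n\to\pm\infty$, both endpoints of $\eta b_j^nA_j$ converge to one end of $\eta B_j$. So, for some $n_0$, the two geodesics $\eta b_j^{\pm n_0}A_j$ are disjoint from $\Lambda$ and separate it from the two ends of $\eta B_j$. The choices of $\eta$ and $n_0$ depend only on the order of points at infinity, and not on $g$. Thus $\Lambda$ crosses $\eta B_j$ between the points $\eta b_j^{\pm n_0}p_j$, at a point $x_j$ within $O(\epsilon)$ of $p_j$. In the same way, $\Lambda$ contains a point $x_k$ within $O(\epsilon)$ of $p_k$.

Put $D=d(p_j,p_k)$. The three points $x_k$, $x_j$ and $a_ja_kx_k$ lie on $\Lambda$, and
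\[
d(x_k,x_j)=D+O(\epsilon),\qquad d(x_j,a_ja_kx_k)=d(a_j^{-1}x_j,a_kx_k)=D+O(\epsilon).
\]
So $\ell_g(a_ja_k)$ is either $2D+O(\epsilon)$ or $O(\epsilon)$. The second case is excluded by \eqref{eq:sphere} and $\ell_h\le C\ell_g$. This proves \eqref{eq:pinned}.

By \eqref{eq:sphere} and \eqref{eq:pinned}, with indices taken modulo $m$,
\[
d(p_j,p_{j+1})\le\frac{2\pi}m+O(\epsilon),\qquad d(p_j,p_{j+m/2})\ge\frac\pi C-O(\epsilon).
\]
On the other hand, any $m$ points of a $\CAT(0)$ space satisfy the Wirtinger inequality \cite{Gro01}
\[
\sin^2\frac\pi m\,\sum_jd(p_j,p_{j+m/2})^2\le\sum_jd(p_j,p_{j+1})^2 .
\]
In the plane this follows from the discrete Fourier transform, and Reshetnyak's majorization theorem \cite{Res68} reduces the general case to the planar one. Hence $C\ge\frac m2\sin\frac\pi m-O(\epsilon)$, which is false for small $\epsilon$.
\end{proof}

\section{Relation to earlier work}\label{sec:relation}

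\subsection{Relation to the work of John and Lewis}
On a torus, a filling current is a norm on homology and a nonpositively curved metric is flat. The analogue of Theorem~\ref{thm:A} is then John's theorem \cite{Joh48}, with the sharp factor $\sqrt2$. When $\phi$ vanishes identically, equation \eqref{eq:hessian} becomes the isotropy condition that defines Lewis's position for subspaces of $L^1$ \cite{Lew78}. In higher genus there is no linear structure, and the stress function takes its place. Theorem~\ref{thm:D} shows that the optimal factor is strictly larger than on the torus.

\subsection{Relation to extremal metrics and Delaunay graphs}
Without the curvature constraint, maximizing length minus area in a conformal class is the classical problem of extremal length. Mart\'inez-Granado and Thurston extended extremal length to currents \cite{MGT21}. Katz and Sabourau studied a different extremal problem in nonpositive curvature, the systolic one, and also found flat metrics with finitely many cone points \cite{KS21}.

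The function $\phi$ is a version of the Airy stress function of a network of cables. In both examples of Section~\ref{sec:balanced} the curves form the Voronoi diagram of $Z$. From this point of view, Theorem~\ref{thm:compare} is akin to the bounds on the stretch factor of Delaunay graphs \cite{DFS90,Xia13}, although its proof does not use them.

\subsection{Questions}
The optimal universal factor lies between $\pi/2$ and $1.995$, and we do not know whether it equals $\pi/2$. The min-max problem of Section~\ref{sec:existence} uses no auxiliary hyperbolic structure, but we have not shown that its solution is unique. Uniqueness, together with continuity in the current, would make the space $Y$ of Theorem~\ref{thm:C} canonical.

\begin{thebibliography}{BIPP21}

\bibitem[Bon86]{Bon86} F. Bonahon, \emph{Bouts des vari\'et\'es hyperboliques de dimension 3}, Ann. of Math. 124 (1986), 71--158.

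\bibitem[Bon88]{Bon88} F. Bonahon, \emph{The geometry of Teichm\"uller space via geodesic currents}, Invent. Math. 92 (1988), 139--162.

\bibitem[BH99]{BH99} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BIPP21]{BIPP21} M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, \emph{Currents, systoles, and compactifications of character varieties}, Proc. London Math. Soc. 123 (2021), 565--596.

\bibitem[DRMG]{DRMG} L. De Rosa and D. Mart\'inez-Granado, \emph{Dual spaces of geodesic currents}, arXiv:2211.05164.

\bibitem[DFS90]{DFS90} D. Dobkin, S. Friedman and K. Supowit, \emph{Delaunay graphs are almost as good as complete graphs}, Discrete Comput. Geom. 5 (1990), 399--407.

\bibitem[Gro01]{Gro01} M. Gromov, \emph{$\CAT(\kappa)$-spaces: construction and concentration}, Zap. Nauchn. Sem. POMI 280 (2001).

\bibitem[H\"or94]{Hor94} L. H\"ormander, \emph{Notions of convexity}, Birkh\"auser, 1994.

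\bibitem[Joh48]{Joh48} F. John, \emph{Extremum problems with inequalities as subsidiary conditions}, Courant Anniversary Volume, Interscience, 1948, 187--204.

\bibitem[JMG26]{JMG26} M. Jyothis and D. Mart\'inez-Granado, \emph{Geodesic currents of coarse negative curvature}, arXiv:2605.14469.

\bibitem[KS21]{KS21} M. Katz and S. Sabourau, \emph{Systolically extremal nonpositively curved surfaces are flat with finitely many singularities}, J. Topol. Anal. 13 (2021), 319--347.

\bibitem[Lew78]{Lew78} D. R. Lewis, \emph{Finite dimensional subspaces of $L_p$}, Studia Math. 63 (1978), 207--212.

\bibitem[MGT21]{MGT21} D. Mart\'inez-Granado and D. P. Thurston, \emph{From curves to currents}, Forum Math. Sigma 9 (2021), e77.

\bibitem[MGT26]{MGT26} D. Mart\'inez-Granado and D. P. Thurston, \emph{Lengths as intersections on surfaces}, arXiv:2605.04031.

\bibitem[MZ19]{MZ19} G. Martone and T. Zhang, \emph{Positively ratioed representations}, Comment. Math. Helv. 94 (2019), 273--345.

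\bibitem[Ota90]{Ota90} J.-P. Otal, \emph{Le spectre marqu\'e des longueurs des surfaces \`a courbure n\'egative}, Ann. of Math. 131 (1990), 151--162.

\bibitem[Res68]{Res68} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968), 683--689.

\bibitem[Sch91]{Sch91} A. Schrijver, \emph{Decomposition of graphs on surfaces and a homotopic circulation theorem}, J. Combin. Theory Ser. B 51 (1991), 161--210.

\bibitem[Tro86]{Tro86} M. Troyanov, \emph{Les surfaces euclidiennes \`a singularit\'es coniques}, Enseign. Math. 32 (1986), 79--94.

\bibitem[Xia13]{Xia13} G. Xia, \emph{The stretch factor of the Delaunay triangulation is less than 1.998}, SIAM J. Comput. 42 (2013), 1620--1659.

\end{thebibliography}
\end{document}
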